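\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\co}{co}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem*{claim}{Claim}
\theoremstyle{plain}
\newtheorem{question}[definition]{Question}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Positive Definability of Multiplication in Additive Reducts of Algebraically Closed Fields}
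\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic zero and let $V\subseteq K^n$ be an irreducible variety which is not an affine subspace. We prove that multiplication has a primitive positive definition, without parameters, in $(K;+,1,V)$. This can fail for reducible varieties, but we show that every non-linear constructible set defines multiplication existentially, which strengthens the theorem of Marker and Pillay. The proofs go through an extension of Hua's theorem on additive maps from the hyperbola to an arbitrary non-linear curve. As an application we classify the constraint satisfaction problems over $\C$ given by addition, the constant $1$ and varieties irreducible over $\Q$. Each of them is in P, is NP-complete, or is equivalent to Hilbert's Nullstellensatz.
\end{abstract}

\begin{small}
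\noindent\textbf{2020 MSC:} 03C60, 03C40, 14H05, 39B52, 68Q17.

\noindent\textbf{Keywords:} Algebraically closed field, reduct, primitive positive definition, additive map, constraint satisfaction problem.
\end{small}

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero and let $V\subseteq K^n$ be a constructible set. We study the structure $(K;+,1,V)$. A relation is \emph{primitive positive definable}, or \emph{pp-definable}, in this structure if it is a projection of the solution set of a finite system of conditions of the forms $x+y=z$, $x=1$ and $\bar x\in V$.

\begin{question}\label{question}
For which $V$ is multiplication pp-definable in $(K;+,1,V)$?
\end{question}

For the parabola a definition comes from polarisation, and for the hyperbola from Hua's identity. A curve of high genus offers no evident identity of this kind. We will show that a definition exists all the same. For irreducible $V$ the answer is complete: multiplication is pp-definable if and only if $V$ is not an affine subspace. For reducible $V$ it suffices that no component of maximal dimension be an affine subspace, and this hypothesis cannot simply be dropped.

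The question arises in two areas. The first is the model theory of reducts. After earlier work of Martin \cite{Martin} and of Rabinovich and Zilber, Marker and Pillay \cite{MP} proved that if a constructible set $V$ is not definable in the vector space $\C$, then multiplication is definable with parameters in $(\C;+,V)$. Their theorem is now part of the restricted trichotomy, proved in characteristic zero by Castle \cite{Castle}; see \cite{CT} for the history. These results concern first-order definability, and they do not restrict the quantifiers or the negations in the definition. We will see that existential quantifiers always suffice. The negations, on the other hand, are sometimes unavoidable.

The second area is constraint satisfaction, where pp-definitions are the basic source of reductions. The programme of classifying constraint problems over numerical domains is surveyed in \cite{BM}. Bodirsky, Jonsson and von Oertzen \cite{BJO} dealt with the first-order expansions of $(\Q;+)$. Over the reals, Jonsson and Thapper \cite{JT} separated the tractable from the NP-hard languages of algebraic varieties. Miltzow and Schmiermann \cite{MS} then showed that addition, non-negativity and one well-behaved curved equation in two variables give an $\exists\mathbb{R}$-complete problem. They point out that pp-definitions of multiplication have had to be found separately for each constraint, and they avoid such definitions by an approximation argument which uses the order. Over $\C$ there is no order to use, and the natural benchmark is Hilbert's Nullstellensatz (see \cite{BDJ} for recent work on problems equivalent to it). Our answer to Question \ref{question} gives the exact complexity of every finite language of irreducible varieties that contains addition and $1$. We know of no earlier result of this kind for a general variety.

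Behind both applications is a statement about additive maps. Hua \cite{Hua} proved that an additive map of fields which fixes $1$ and commutes with inversion is multiplicative, and Kurepa \cite{Kurepa} gave the corresponding characterisation of derivations. Inversion has since been replaced by various special functions (see for instance \cite{HR,GP}). Over an algebraically closed field we can replace it by any non-linear algebraic function.

The paper is arranged as follows. Section \ref{prelim} fixes terminology. Section \ref{traces} contains the main construction, which produces the hyperbola from an arbitrary non-linear curve by taking two traces. In Section \ref{additive} we deduce the extensions of the theorems of Hua and Kurepa (Theorems \ref{hua} and \ref{kurepa}). Section \ref{positive} gives the pp-definition of multiplication (Theorem \ref{main}) and a reducible curve for which there is none. In Section \ref{complete} we obtain the existential form of the Marker--Pillay theorem (Theorem \ref{existential}), without using that theorem. The last section contains the complexity classification (Theorem \ref{trichotomy}).

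\section{Preliminaries}\label{prelim}

All fields have characteristic zero, and $K,L,M$ denote algebraically closed fields. Topological terms refer to the Zariski topology. A \emph{flat} is an affine subspace, possibly a point. A \emph{curve} is an irreducible closed subset of the affine plane of dimension one.

\begin{definition}
A non-empty constructible set is \emph{curved} if none of the irreducible components of maximal dimension of its closure is a flat.
\end{definition}

A curve $C$ which is invariant under a non-zero translation contains infinitely many collinear points, so it is a line. This has two consequences. If $C$ is not a line then $C\cap(C+v)$ is finite for all $v\neq0$. If a closed subset $Z$ of the plane contains no line then $Z\cap(Z+v)$ is finite for all but finitely many $v$, since at most one translation carries a given one-dimensional component of $Z$ onto another.

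A \emph{pp-formula} is built from atomic formulas by $\wedge$ and $\exists$. If $\vee$ is allowed too, the formula is \emph{positive existential}. Formulas have no parameters unless we say so. Every linear equation with rational coefficients is pp-definable from $+$ and $1$. We need the following standard preservation theorem.

\begin{lemma}\label{preservation}
Let $T$ be a theory in a language $\mathfrak{L}$, and let $\mathfrak{L}_0\subseteq\mathfrak{L}$. If an $\mathfrak{L}$-formula $\theta$ is preserved by all $\mathfrak{L}_0$-homomorphisms between models of $T$, then it is equivalent modulo $T$ to a positive existential $\mathfrak{L}_0$-formula.
\end{lemma}
\begin{proof}
Suppose $\theta(\bar c)$ holds in a model of $T$. Then $T$, the positive $\mathfrak{L}_0$-diagram of that model and $\neg\theta(\bar c)$ are jointly inconsistent. So $\bar c$ satisfies a positive existential $\mathfrak{L}_0$-formula which implies $\theta$ modulo $T$. By compactness, $\theta$ is equivalent to a finite disjunction of such formulas.
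\end{proof}

Next we set up notation for algebraic functions. Let $\Pi=\bigcup_N L((x^{-1/N}))$ be the field of Puiseux series at infinity, which is algebraically closed. For $g\in\Pi$ we write $\deg g$ for the largest exponent occurring in $g$, with $\deg 0=-\infty$. We write $g'$ for the derivative and $\co(g)$ for the coefficient of $x^{-1}$. If $g$ is non-constant then
\begin{equation}\label{logder}
\deg(g''/g')\leq-1\quad\text{and}\quad\co(g''/g')=\deg g'.
\end{equation}
For $\deg u\leq 0$, Taylor's formula $g(x+u)=\sum_n g^{(n)}u^n/n!$ defines an $L$-embedding of $\Pi$ into itself which sends $x$ to $x+u$.

Let $\Omega\subseteq\Pi$ be the algebraic closure of $L(x)$. \emph{Conjugates} are taken over $L(x)$ unless another field is named. Finitely many elements of $\Omega$ can always be viewed as rational functions on one smooth projective curve over $L$, and ``for almost all $P$'' will mean for all but finitely many points $P$ of that curve. For $f,g\in\Omega$ with $f$ non-constant, $C(f,g)\subseteq L^2$ is the curve defined by the irreducible polynomial relating $f$ and $g$. Up to a finite set, it consists of the points $(f(P),g(P))$.

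\section{Traces of algebraic functions}\label{traces}

We will meet two families of curves with the same formal properties, so we treat them together.

\begin{definition}
A non-empty set $\T$ of curves in $L^2$ is \emph{additively closed} if
\begin{itemize}
\item[(a)] it is invariant under the maps $p\mapsto Ap+b$ with $A\in\GL_2(\Q)$ and $b\in L^2$;
\item[(b)] $C(f,g_1+g_2)\in\T$ whenever $C(f,g_1)\in\T$ and $C(f,g_2)\in\T$.
\end{itemize}
For non-constant $f\in\Omega$ we put $T(f):=\{g\in\Omega: C(f,g)\in\T\}$.
\end{definition}

Fix such a set $\T$. By (a) and (b), $T(f)$ is a $\Q$-vector space containing $L$ and $f$, and $T(qf+b)=T(f)$ for $q\in\Q^\times$ and $b\in L$. In particular, if $g\in T(x)$ then $g(x+a)$ and $g(qx)$ belong to $T(x)$; we use the first for $a\in\Q$ and the second for $g\in L(x)$. For non-constant $g$ we have $g\in T(f)$ if and only if $f\in T(g)$. Finally, the conjugates of $g$ over $L(f)$ all give the same curve $C(f,g)$. Hence
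\begin{equation}\label{trace}
g\in T(f)\ \Longrightarrow\ \Tr_{L(f,g)/L(f)}(g)\in T(f).
\end{equation}

Thus $T(x)$ contains many rational functions. The difficulty is that the obvious ones may all be affine, as in Abel's theorem. The next lemma isolates the quantity that has to be made non-zero.

\begin{lemma}\label{residue}
Let $u\in T(x)$ be non-constant, and let $c(u)$ be the sum of the numbers $\co(\tilde u)$, where $\tilde u$ runs over the conjugates of $u$ with $\deg\tilde u\leq0$. Then $c(u)/x\in T(x)$.
\end{lemma}
\begin{proof}
Put $c:=c(u)$; we may assume $c\neq 0$. Write $\Tr_{L(x,u)/L(u)}(x)=r(u)$ with $r$ a rational function. Since $x\in T(u)$, \eqref{trace} gives $r(u)\in T(u)$, that is, $r(x)\in T(x)$.

The coefficient $\co(r(x))$ is the sum of the residues of $r(u)\,du$ at the finite points of the $u$-line. Residues are compatible with traces \cite[Chapter II]{Serre}, and $d(xu)$ has no residues. Therefore
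$$\co(r(x))=\sum_{u(P)\neq\infty}\Res_P(x\,du)=-\sum_{u(P)\neq\infty}\Res_P(u\,dx),$$
where $P$ runs over places of $L(x,u)$. Only the poles of $x$ contribute. A pole $P$ of order $e$ corresponds to $e$ conjugates $\tilde u$ of $u$. They have a common coefficient $\co(\tilde u)$, and $\Res_P(u\,dx)=-e\co(\tilde u)$. Moreover $u(P)\neq\infty$ if and only if $\deg\tilde u\leq0$. So $\co(r(x))=c$.

The operator $r(x)\mapsto r(2x)-2^jr(x)$ kills the term in $x^j$ and multiplies the term in $x^{-1}$ by $2^{-1}-2^j$. Apply it for each $j$ with $0\leq j\leq\deg r$, and divide by the resulting non-zero rational factor. We get a rational function $\rho\in T(x)$ with leading term $c/x$.

Now $x$ has a single pole on the projective line. At that point $\rho$ is a local parameter and $x-c/\rho$ is regular. Hence $\Tr_{L(x)/L(\rho)}(x)=c/\rho+b$ for some $b\in L$. By \eqref{trace} we have $c/\rho\in T(\rho)$, which means that $c/x\in T(x)$.
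\end{proof}

We will apply this to functions $u$ obtained by averaging. Call $\psi\in\Omega$ \emph{slow} if it is non-constant, $\deg\psi'<0$, and all its conjugates have degree at most $1$.

\begin{lemma}\label{slow}
Let $C$ be a curve which is not a line. After a change of coordinates in $\GL_2(\Q)$, the equation of $C$ has the same degree in each variable as its total degree. In these coordinates $C=C(x,\varphi)$ for some $\varphi\in\Omega$, and $\varphi(x+a)-\varphi(x)$ is slow for every $a\in\Q^\times$.
\end{lemma}
\begin{proof}
Choose the axes so that the projective closure of $C$ avoids their points at infinity. Then all conjugates $\varphi_i$ of $\varphi$ have degree at most $1$. So do the conjugates of $\psi:=\varphi(x+a)-\varphi(x)$, which have the form $\varphi_i(x+a)-\varphi_j(x)$. As $C$ is not a line, $\varphi''\neq0$. The leading term of $\psi'$ is that of $a\varphi''$, and its degree is at most $-1$.
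\end{proof}

\begin{lemma}\label{solve}
For non-constant $g\in\Pi$, the map $u\mapsto (g(x+u)-g)/g'$ is a bijection of $\{u\in\Pi:\deg u\leq0\}$ onto itself, and it preserves leading terms.
\end{lemma}
\begin{proof}
The map is $u\mapsto u+\sum_{n\geq2}g^{(n)}u^n/(n!\,g')$, and $\deg(g^{(n)}/g')\leq1-n$. So the sum, as a function of $u$, lowers the degree of differences by at least $1$. Apply the contraction principle in the complete fields $L((x^{-1/N}))$.
\end{proof}

Let $\psi$ be slow. Take rational numbers $\lambda,s$ with $0<\lambda<1$ and $s\neq0$, and put $\mu:=1-\lambda$. Consider the equation
\begin{equation}\label{mean}
\psi(x+u)=\lambda\psi(x+\mu s)+\mu\psi(x-\lambda s).
\end{equation}
The right-hand side is $\psi+\frac12\lambda\mu s^2\psi''+\cdots$. By \eqref{logder} and Lemma \ref{solve}, the equation has a unique solution $u=u_{\lambda,s}$ with $\deg u\leq0$, and this solution has degree exactly $-1$. It lies in $\Omega$, because $x+u$ is algebraic over $L(\psi(x+u))$.

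\begin{proposition}\label{hyperbola}
Let $\psi$ be slow. If $u_{\lambda,s}\in T(x)$ for all $\lambda$ and $s$ as above, then $\T$ contains the hyperbola $XY=1$.
\end{proposition}

The following small case shows the mechanism.

\begin{example}
Let $\psi=x^{1/2}$ and $\lambda=1/2$. Then \eqref{mean} gives $2u=\sqrt{x^2-s^2/4}-x$. The trace of $u$ over $L(x)$ is $-x$, which is of no use. But only one conjugate of $u$ is bounded at infinity, and taking the trace over $L(u)$ separates it from the other. Indeed $x=-u-s^2/(16u)$, and $c(u)=-s^2/16$. In general several conjugates are bounded, and a sign argument will show that they do not cancel.
\end{example}

\begin{proof}[Proof of Proposition \ref{hyperbola}]
Let $\psi_1=\psi,\psi_2,\ldots,\psi_m$ be the conjugates of $\psi$, and put $d_k:=\deg\psi_k'$. Then $d_k\leq0$ for all $k$, and $d_1<0$. Fix $\lambda$ so that for all $i,j,k$
\begin{equation}\label{generic}
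\deg\bigl(\lambda(\psi_i-\psi_k)+\mu(\psi_j-\psi_k)\bigr)=\max\{\deg(\psi_i-\psi_k),\deg(\psi_j-\psi_k)\}.
\end{equation}
This excludes only finitely many values of $\lambda$.

Let $F(X,Y)$ be the equation of $C(x,\psi)$. For any $v$ of degree at most $0$, the roots of $F(x+v,Y)$ are the series $\psi_k(x+v)$. Conjugating \eqref{mean}, we see that each conjugate $\tilde u$ of $u_{\lambda,s}$ with $\deg\tilde u\leq0$ satisfies
\begin{equation}\label{conj}
\psi_k(x+\tilde u)=\lambda\psi_i(x+\mu s)+\mu\psi_j(x-\lambda s)
\end{equation}
for some triple $(i,j,k)$. By Lemma \ref{solve} the triple determines $\tilde u$. To $u_{\lambda,s}$ itself we assign the triple $(1,1,1)$.

\begin{claim}
For each triple there is a polynomial $p_{ijk}\in L[S]$ of degree at most $2$, independent of $s$, whose coefficient of $S^2$ is $\lambda\mu d_k/2$ and for which \eqref{conj} implies $\co(\tilde u)=p_{ijk}(s)$.
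\end{claim}

Put $\delta_i:=\psi_i-\psi_k$, $\delta_j:=\psi_j-\psi_k$ and $\delta:=\lambda\delta_i+\mu\delta_j$. Subtracting $\psi_k$ from \eqref{conj} gives
$$\tilde u\psi_k'+\tfrac12\tilde u^2\psi_k''+\cdots=\lambda\delta_i(x+\mu s)+\mu\delta_j(x-\lambda s)+\tfrac12\lambda\mu s^2\psi_k''+\cdots,$$
where the omitted terms have degree at most $d_k-2$. The left-hand side has degree at most $d_k$. By \eqref{generic}, the right-hand side is $\delta$ plus terms of degree at most $\max\{\deg\delta,d_k\}-1$. Hence $\deg\delta\leq d_k$, and so $\delta_i$ and $\delta_j$ have degree at most $d_k$. Put
$$v:=\delta/\psi_k',\qquad w:=(\delta_i'-\delta_j')/\psi_k',\qquad\kappa:=\psi_k''/\psi_k'.$$
These series do not depend on $s$, and their degrees are at most $0$, $-1$ and $-1$ respectively. Dividing by $\psi_k'$ we obtain
$$\tilde u+\tfrac12\kappa\tilde u^2\equiv v+\lambda\mu sw+\tfrac12\lambda\mu s^2\kappa$$
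modulo series of degree at most $-2$. In particular $\deg(\tilde u-v)\leq-1$, so $\kappa\tilde u^2\equiv\kappa v^2$. Together with \eqref{logder} this gives
$$\co(\tilde u)=\co\bigl(v-\tfrac12\kappa v^2\bigr)+\lambda\mu\co(w)\,s+\tfrac12\lambda\mu d_k\,s^2,$$
and the claim follows.

Thus $c(u_{\lambda,s})$ is the sum of the values $p_{ijk}(s)$ over some set of triples containing $(1,1,1)$. There are finitely many such sets, so one of them occurs for three different values $s_1,s_2,s_3$. Let $p$ be the sum of the polynomials $p_{ijk}$ over this set. Its coefficient $\gamma$ of $S^2$ is a sum of non-positive rational numbers, one of which is negative. So $\gamma\in\Q^\times$.

By Lemma \ref{residue} we have $p(s_l)/x\in T(x)$ for $l=1,2,3$. Since $\gamma$ is a rational linear combination of the three values $p(s_l)$, we get $\gamma/x\in T(x)$, and hence $1/x\in T(x)$.
\end{proof}

\section{Additive maps}\label{additive}

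An additive map is $\Q$-linear. We let it act on tuples coordinatewise.

\begin{theorem}\label{hua}
Let $h:L\to M$ be additive with $h(1)=1$. Suppose that $h(C)\subseteq Z$, where $C\subseteq L^2$ is a curve other than a line and $Z\subseteq M^2$ is a closed set containing no line. Then $h$ is a field embedding.
\end{theorem}

No relation between $C$ and $Z$ is assumed. For the proof, call a curve in $L^2$ \emph{thin} if its image under $h$ is not dense in $M^2$. The curve $C$ is thin, and the thin curves form an additively closed set. Indeed, (a) is clear. For (b), suppose the images of $C(f,g_1)$ and $C(f,g_2)$ lie in proper closed sets $G_1$ and $G_2$. Then the set
$$\{(X,Y_1+Y_2):(X,Y_1)\in G_1,\ (X,Y_2)\in G_2\}$$
has finite fibres over all but finitely many $X$, and it contains the image of almost every point of $C(f,g_1+g_2)$.

\begin{lemma}\label{thin}
Under the hypotheses of Theorem \ref{hua}, the hyperbola $XY=1$ is thin.
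\end{lemma}
\begin{proof}
Make the change of coordinates of Lemma \ref{slow} in both planes, so that $C=C(x,\varphi)$. Choose $a\in\Q^\times$ such that $Z\cap(Z-(a,b))$ is finite for every $b\in M$, and put $\psi:=\varphi(x+a)-\varphi(x)$. Then $\psi$ is slow and $\psi\in T(x)$. Since $h(a)=a$, the constructible set
$$E:=\{(X,Y_1-Y_0):(X,Y_0)\in Z,\ (X+a,Y_1)\in Z\}$$
contains the image of almost every point of $C(x,\psi)$. By the choice of $a$, it meets each horizontal line in a finite set.

Let $u=u_{\lambda,s}$, and let $g$ be the right-hand side of \eqref{mean}. Then $g\in T(x)$, so the image of $C(x,g)$ lies in a closed set $G$ of dimension at most $1$. Also $C(x+u,g)=C(x,\psi)$. Hence for almost all $P$ the image of $(x(P),u(P),g(P))$ lies in
$$\{(X,U,Y):(X,Y)\in G,\ (X+U,Y)\in E\}.$$
This set projects to $G$ with finite fibres, so it has dimension at most $1$. Therefore $u\in T(x)$, and Proposition \ref{hyperbola} applies.
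\end{proof}

\begin{lemma}\label{zeroone}
If $h(1)=1$ and the hyperbola $XY=1$ is thin, then $h(z)h(1/z)\in\{0,1\}$ for all $z\in L^\times$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the set of all products $h(z)h(1/z)$. If $c=h(z)h(1/z)\neq0$, then the images of the points $(qz,1/(qz))$ with $q\in\Q^\times$ are dense in the curve $XY=c$. So $\Lambda$ is finite.

Suppose that $a:=h(z)$ and $b:=h(1/z)$ are both non-zero. Apply $h$ to the identity
$$\frac1{1+q/z}+\frac q{z+q}=1.$$
For all but finitely many $q\in\Q$ we get
$$\frac{c_1}{1+qb}+\frac{qc_2}{a+q}=1$$
with $c_1,c_2\in\Lambda$. Some pair $(c_1,c_2)$ occurs for infinitely many $q$, and for that pair the equation is an identity of rational functions of $q$. Evaluating at $0$ and at $\infty$ gives $c_1=c_2=1$. Then $1/(1+qb)=a/(a+q)$, so $ab=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hua}]
Suppose $h(z)\neq0$, and define $h_z(y):=h(zy)/h(z)$. This map is additive, fixes $1$, and sends $z^{-1}C$ into $h(z)^{-1}Z$. So Lemmas \ref{thin} and \ref{zeroone} apply to it, and $h_z(z)h_z(1/z)\in\{0,1\}$. In other words,
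$$h(z)\neq0\ \Longrightarrow\ h(z^2)\in\{0,h(z)^2\}.$$
Now let $z$ be arbitrary. Applying this to $z+q$, we find that
$$h(z^2)+2qh(z)+q^2\in\{0,(h(z)+q)^2\}$$
for all rational $q\neq-h(z)$. The value $0$ occurs for at most two $q$. Hence $h(z^2)=h(z)^2$, and polarisation shows that $h$ is multiplicative.
\end{proof}

The same construction characterises derivations. This result is not needed in the later sections.

\begin{theorem}\label{kurepa}
Let $D:L\to L$ be additive, and let $C$ be a curve other than a line, with irreducible equation $F(X,Y)=0$. Suppose that the function
\begin{equation}\label{tangent}
(y,z)\mapsto F_X(y,z)D(y)+F_Y(y,z)D(z)
\end{equation}
agrees with a rational function on $C$ outside a finite set. Then $z\mapsto D(z)-D(1)z$ is a derivation. If $F$ has algebraic coefficients and \eqref{tangent} vanishes on $C$, then $D$ is a derivation.
\end{theorem}
\begin{proof}
Let $\T$ be the set of all curves, lines included, on which the corresponding function \eqref{tangent} is rational outside a finite set. Property (a) is immediate. Further, $g\in T(f)$ if and only if there is $\varepsilon\in\Omega$ such that
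$$D(g(P))-(g'/f')(P)\,D(f(P))=\varepsilon(P)\quad\text{for almost all }P.$$
Here $\varepsilon$ automatically lies in $L(f,g)$, since $\varepsilon(P)$ depends only on $(f(P),g(P))$ for almost all $P$. This description gives (b). By the chain rule it also shows that $T(g)\subseteq T(f)$ for non-constant $g\in T(f)$.

Take a slow $\psi\in T(x)$ from Lemma \ref{slow}. The two sides of \eqref{mean} are equal to a non-constant function $g$ with $g\in T(x)$ and $x+u\in T(g)$. So $u\in T(x)$. By Proposition \ref{hyperbola} there is $\varepsilon\in L(x)$ with
$$D(1/z)+D(z)/z^2=\varepsilon(z)$$
for all but finitely many $z$. Replacing $z$ by $qz$ with $q\in\Q^\times$ divides the left-hand side by $q$. Hence $\varepsilon=c/x$ for a constant $c$, and the equation holds for all $z\neq0$. At $z=1$ it gives $c=2D(1)$.

Thus $D_0(z):=D(z)-D(1)z$ satisfies $D_0(1/z)=-D_0(z)/z^2$. Applying $D_0$ to $1/(z^2+z)=1/z-1/(z+1)$ gives $D_0(z^2)=2zD_0(z)$. So $D_0$ is a derivation.

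In the last case $D_0$ kills the coefficients of $F$, so \eqref{tangent} vanishes on $C$ with $D_0$ in place of $D$. Hence $D(1)(XF_X+YF_Y)$ vanishes on $C$. If $D(1)\neq0$ then every tangent of $C$ passes through the origin, and $C$ is a line.
\end{proof}

\begin{remark}
Gr\"unwald and P\'ales \cite[Section 6]{GP} ask when an additive map of $\mathbb{R}$ that obeys the chain rule for a function $P/Q$ or $P^{-1}\circ Q$ on an interval must be a derivation. Theorem \ref{kurepa} settles the complex analogue, for all algebraic functions. It does not settle the real problems, since a trace involves conjugates which need not be real.
\end{remark}

\section{Positive definability}\label{positive}

\begin{theorem}\label{main}
Let $V\subseteq K^n$ be curved. Then multiplication is pp-definable in $(K;+,1,V)$, and so is every constructible set defined over $\Q$.
\end{theorem}

In particular this applies to every irreducible variety which is not a flat. If $V$ is a flat then so is every non-empty pp-definable set, and multiplication is not pp-definable. So Question \ref{question} is answered for irreducible varieties.

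Throughout the proof, pp-definable means pp-definable in $(K;+,1,V)$. We first pass to the plane.

\begin{lemma}\label{plane}
There is a pp-definable set $W\subseteq K^2$ whose closure has dimension $1$ and contains no line.
\end{lemma}
\begin{proof}
An irreducible variety is a flat if and only if its degree is $1$. Suppose $\dim V\geq2$. By Bertini's theorem, a general hyperplane meets each top-dimensional component of $\overline V$ in an irreducible variety of the same degree. It also lowers the dimension of the other components and of $\overline V\setminus V$, or misses them. We can take the hyperplane to be defined over $\Q$, since such hyperplanes are dense. The intersection with $V$ is then curved and pp-definable.

By induction we reach a pp-definable curved set of dimension $1$. Each one-dimensional component of its closure contains three non-collinear points. Choose a linear map to $K^2$, defined over $\Q$, which keeps each of these triples non-collinear, and let $W$ be the image.
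\end{proof}

Next we remove the difference between pp-formulas and positive existential ones. We shrink a set by intersecting its dilates, and then restore the missing points by taking sums. Aslanyan \cite[Sections 5 and 6]{Aslanyan} uses these two steps to define the graph of a derivation.

\begin{lemma}\label{disjunction}
The set $\{(s,t):st=0\}$ is pp-definable. Consequently every positive existentially definable set is pp-definable.
\end{lemma}
\begin{proof}
Take $W$ as in Lemma \ref{plane}, let $Z$ be its closure, and let $C\subseteq Z$ be a curve. By Lemma \ref{slow} we may assume that the equation of $C$ has degree at least $2$ in each variable. Consider the pp-definable set
$$N:=\{(s,t):\exists p\ \bigl(p,\ p+(s,0),\ p+(0,t),\ p+(s,t)\in W\bigr)\}.$$
Almost every horizontal line contains two distinct points of $C\cap W$, and each non-zero difference arises from only finitely many such pairs. So the constructible set $\{s:(s,0)\in N\}$ is infinite, hence cofinite. The same holds for the other axis.

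If $(s,t)\in N$ then $p$ and $p+(0,t)$ both lie in $Z\cap(Z-(s,0))$, which is finite for all but finitely many $s$. So $N$ is not dense, and some non-zero polynomial, of degree less than $m$ say, vanishes on it. Put
$$N_1:=\{(s,t):(is,jt)\in N\text{ for all }1\leq i,j\leq m\}.$$
That polynomial cannot vanish on an $m\times m$ grid. Hence $N_1$ lies in the union of the two axes, and it still contains a cofinite part of each. It follows that
$$\{(s,t):st=0\}=\{p+q:\ p,\ q,\ p-q\in N_1\}.$$
Indeed, the condition $p-q\in N_1$ forces $p$ and $q$ to lie on a common axis, and every point of an axis is the sum of two suitably general points of it.

Finally, if $\alpha$ and $\beta$ are satisfiable pp-formulas, then $\alpha(\bar x)\vee\beta(\bar x)$ is equivalent to
$$\exists\bar y,\bar z\ \Bigl(\alpha(\bar y)\wedge\beta(\bar z)\wedge\bigwedge_{i,j}(x_i-y_i)(x_j-z_j)=0\Bigr).$$
An unsatisfiable disjunct can be discarded.
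\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ be the complete theory of $(K;+,\cdot,0,1,V)$, and let $h:L\to M$ be a homomorphism for the language $\{+,1,V\}$ between models of $T$. Take $W$ as in Lemma \ref{plane}. For some $m$, the theory $T$ says that $W$ is infinite, lies in the zero set of a non-zero polynomial of degree at most $m$, and meets every line in at most $m$ points. Hence the closures of the constructible sets $W(L)$ and $W(M)$ have dimension $1$ and contain no line.

Let $C$ be a curve in the closure of $W(L)$. Then $C\setminus W(L)$ is finite. Since $W$ is pp-definable, $h(W(L))\subseteq W(M)$. So $h(C)$ lies in the union of the closure of $W(M)$ and a finite set. By Theorem \ref{hua}, $h$ is a field embedding.

Therefore $h$ preserves every constructible set defined over $\Q$. Such a set is positive existentially definable by Lemma \ref{preservation}, and pp-definable by Lemma \ref{disjunction}.
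\end{proof}

One might expect a single non-linear component to be enough, as it is for first-order definability. It is not.

\begin{example}\label{asymptotes}
Let $V\subseteq K^2$ be defined by $XY(XY-1)=0$, so that $V$ is the union of a hyperbola and its asymptotes. Then multiplication is not positive existentially definable in $(K;+,1,V)$, even with parameters and with all scalar multiplications added.

To see this, let $\Pi$ be the field of Puiseux series over $K$, which is an elementary extension of $K$. Let $\pi:\Pi\to K$ take a series to its constant term. This map is $K$-linear and fixes $K$. If $fg=0$ then $\pi(f)\pi(g)=0$. Suppose $fg=1$. Then either both series have degree $0$, and $\pi(f)\pi(g)=1$, or one of them has negative degree, and $\pi(f)\pi(g)=0$. Thus $\pi$ preserves $V$, and hence all positive existential formulas. But $\pi(x)\pi(x^{-1})\neq\pi(1)$.
\end{example}

Additive maps built from valuations also appear in the work of Kutas \cite{Kutas} on the equation $f(x)f(1/x)=0$. We do not have a criterion covering all reducible varieties with linear components.

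\section{Model completeness}\label{complete}

Once negated atomic formulas are allowed, linear components can be removed, and the obstruction in Example \ref{asymptotes} disappears.

\begin{theorem}\label{existential}
Let $V\subseteq K^n$ be a constructible set which is not a Boolean combination of flats. Then multiplication, and hence every constructible set, is existentially definable with parameters in $(K;+,V)$. In particular, the theory of this structure with the elements of $K$ named is model complete.
\end{theorem}

The hypothesis is necessary, since a Boolean combination of flats is definable in the vector space $K$.

\begin{proof}
Let $\mathcal{B}$ be the Boolean algebra generated by the translates of $V$. Its members are quantifier-free definable with parameters. By Theorem \ref{main} it is enough to find a curved set in $\mathcal{B}$.

\begin{claim}
If $W\in\mathcal{B}$ and a flat $A$ is a component of $\overline W$ of maximal dimension, then $A\in\mathcal{B}$.
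\end{claim}

Let $E$ be the direction space of $A$, and put $S:=\{v:A+v\subseteq\overline W\}$. Each such $A+v$ is a component of $\overline W$, so $S$ is a non-empty finite union of cosets of $E$. The closed set $\bigcap_{v\in S}(\overline W-v)$ is invariant under $E$ and contains $A$. If it contains $A+z$ then $S+z\subseteq S$, and so $z\in E$, because $K^n/E$ is torsion-free. Hence this closed set equals $A$.

By Noetherianity, finitely many $v_1,\ldots,v_k\in S$ give the same intersection. Then $W_1:=\bigcap_i(W-v_i)$ is a subset of $A$. It contains a dense open subset of $A$, as each $W-v_i$ does. The translates of that open set by $E$ cover $A$, and finitely many of them suffice. So $A$ is a finite union of translates of $W_1$, which proves the claim.

Suppose that $\mathcal{B}$ contains no curved set. Then every non-empty $W\in\mathcal{B}$ has a component $A$ as in the claim. The symmetric difference of $W$ and $A$ lies in $\mathcal{B}$. It has either smaller dimension than $W$, or the same dimension and fewer top-dimensional components. By induction every member of $\mathcal{B}$ is a Boolean combination of flats. This contradicts the assumption on $V$.

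The last assertion follows because every set definable in $(K;+,V)$ is constructible.
\end{proof}

\section{Constraint satisfaction problems}\label{csp}

Let $R$ be a finite collection of algebraic subsets of Cartesian powers of $\C$, each defined over $\Q$. An instance of $\CSP(R)$ is a finite system of constraints $x+y=z$, $x=1$ and $\bar x\in V$ with $V\in R$. The task is to decide whether it has a complex solution. We write $\HN$ for the problem of deciding whether a finite system of polynomials over $\mathbb{Z}$ has a complex zero. All reductions are polynomial-time many-one reductions. Adding a pp-definable relation to the language does not change the complexity.

\begin{theorem}\label{trichotomy}
Suppose that every $V\in R$ is irreducible over $\Q$.
\begin{enumerate}
\item If all members of $R$ are flats, then $\CSP(R)$ is in \textup{P}.
\item If all members of $R$ are finite unions of flats, and some member is not a flat, then $\CSP(R)$ is \textup{NP}-complete.
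\item Otherwise $\CSP(R)$ is equivalent to $\HN$.
\end{enumerate}
\end{theorem}

For example, the single constraint $x^2-2y^2=0$ gives an NP-complete problem. Any absolutely irreducible polynomial equation of degree at least $2$ gives a problem equivalent to $\HN$.

\begin{proof}
The first case is linear algebra over $\Q$.

In the third case, some $V\in R$ has a component over $\C$ which is not a flat. The components are Galois conjugate, so $V$ is curved. By Theorem \ref{main} we may add the constraint $xy=z$ to the language, and $\HN$ reduces to systems of constraints $x+y=z$, $xy=z$ and $x=1$. The converse reduction is immediate.

In the second case, a certificate consists of one flat for each constraint. It can be checked by linear algebra over a fixed number field, so the problem is in NP. For hardness, take $V\in R$ which is a union of $k\geq2$ conjugate flats. Intersect $V$ with a general flat of complementary dimension and apply a general linear form, both defined over $\Q$. We obtain a pp-definable set $S\subseteq\C$ which is a single Galois orbit of size $k$.

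Let $U$ be the $\Q$-span of $S\cup\{1\}$. Let $\Sigma$ be the monoid of $\Q$-linear maps $\sigma:U\to U$ with $\sigma(1)=1$ and $\sigma(S)\subseteq S$. Choose $\sigma_0\in\Sigma$ for which $S_0:=\sigma_0(S)$ has least size. By minimality, every $\sigma\in\Sigma$ is injective on $S_0$. The mean of $S$ is rational, so it is fixed by $\sigma_0$ and does not lie in $S$. Hence $|S_0|\geq2$.

Take a $\Q$-linear form $U\to\Q$ which is injective on $S_0$, and let $a,b\in S_0$ be the two elements at which it is smallest. Then
\begin{equation}\label{two}
y\in S_0\ \text{ and }\ a+b-y\in S_0\quad\Longrightarrow\quad y\in\{a,b\}.
\end{equation}

We reduce from positive one-in-three satisfiability, which is NP-complete \cite{Schaefer}. For each $s\in S$ introduce a variable $v_s$ with the constraint $v_s\in S$. Impose on these variables a basis of the rational affine equations satisfied by the tuple $(s)_{s\in S}$. For each Boolean variable introduce a variable $y$ with the constraints $y\in S$ and $v_a+v_b-y\in S$. For each clause on $y_1,y_2,y_3$ impose
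$$y_1+y_2+y_3=2v_a+v_b.$$
A satisfying assignment gives a solution: put $v_s=s$, and encode true by $b$ and false by $a$.

Conversely, take any solution. The assignment $s\mapsto v_s$ extends to some $\sigma\in\Sigma$. The map $\tau:=\sigma_0\sigma$ permutes $S_0$, so $\tau^m$ is the identity on $S_0$ for some $m\geq1$. Applying $\tau^{m-1}\sigma_0$ to the solution, we get a solution in which $v_a=a$, $v_b=b$, and each $y$ and $a+b-y$ lies in $S_0$. By \eqref{two} each $y$ is $a$ or $b$. The clause equations then say that exactly one variable in each clause equals $b$.
\end{proof}

\end{document}
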